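\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem,hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\om}{\omega}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\title{$K_t$-free list colorings and the Pollyanna property\\of graphs with no mixed wheel and no partial 3-wheel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Wu proved that graphs with no triangular wheel are linear-Pollyanna. We show that only two kinds of triangular wheels need to be excluded: those with an isolated spoke, and the non-universal ones with three consecutive spokes. The resulting class also contains all line graphs of triangle-free graphs and all complete multipartite graphs. Each of its members satisfies $\chi\le c\,\om$, where $c$ is the largest chromatic number of a triangle-free induced subgraph. When universal wheels are excluded as well, we find a vertex in at most two maximal cliques of order at least three, and bound the $K_t$-free choice number by $2\ceil{\om/(t-1)}-1$ for $t\ge3$. Of the seven classes obtained by excluding some of the triangular 1-wheels, 2-wheels and 3-wheels, five are therefore linear-Pollyanna. We do not settle the other two.
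\end{abstract}

\section{Introduction}\label{sec:introduction}
Graphs are finite and simple. For $X\subseteq V(G)$, the subgraph induced by $X$ is $G[X]$, and $G-X$ stands for $G[V(G)\setminus X]$. We write $N(v)$ for the set of neighbors of $v$, and put $N[v]=N(v)\cup\{v\}$ and $N_X(v)=N(v)\cap X$. For a vertex set $D$, let $N_X(D)$ consist of the vertices of $X\setminus D$ with a neighbor in $D$. A set is \emph{connected} if it induces a connected graph, and \emph{anticonnected} if it is connected in the complement. Two disjoint sets are \emph{complete} to each other if all edges between them are present. A graph is a \emph{join} if its vertex set splits into two nonempty sets that are complete to each other. A \emph{clique cutset} is a possibly empty clique $Q$ such that $G-Q$ has at least two components.

As usual, $\chi$ is the chromatic number and $\om$ is the clique number. A coloring, not necessarily proper, is \emph{$K_t$-free} if no clique of order $t$ is monochromatic. We denote by $\chi_t(G)$ the fewest colors in such a coloring. The \emph{$K_t$-free choice number} $\chi_t^\ell(G)$ is the least $q$ for which such a coloring can be chosen from arbitrary lists of size $q$. Let $\chi^{(k)}(G)$ be the largest chromatic number of an induced subgraph of $G$ with clique number at most $k$.

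A class is \emph{$\chi$-bounded} if, for some function $f$, all induced subgraphs $H$ of its members satisfy $\chi(H)\le f(\om(H))$. By a theorem of Bria\'nski, Davies and Walczak~\cite{BDW24}, one cannot always take $f$ to be a polynomial. Chudnovsky, Cook, Davies and Oum~\cite{CCDO} call a class $\mathcal C$ \emph{Pollyanna} if a polynomial $f$ exists for $\mathcal C\cap\mathcal F$ whenever $\mathcal F$ is $\chi$-bounded. They call it \emph{$k$-strongly Pollyanna} if the same holds whenever $\mathcal F$ is hereditary and $\chi^{(k)}$ is bounded on $\mathcal F$. If $f$ can always be taken linear, we say \emph{linear-Pollyanna} and \emph{$k$-strongly linear-Pollyanna}.

A \emph{hole} is a chordless cycle on at least four vertices. A \emph{wheel} $(H,z)$ consists of a hole $H$, its \emph{rim}, and a vertex $z$ outside $H$, its \emph{center}, that has three or more neighbors on $H$. It is \emph{triangular} if two of these neighbors are adjacent, and \emph{universal} if $z$ is adjacent to the whole rim. Aboulker, Charbit, Trotignon and Vu\v{s}kovi\'c~\cite{ACTV} introduced three overlapping types. The wheel $(H,z)$ is
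\begin{itemize}[leftmargin=2em,itemsep=0pt]
\item a \emph{1-wheel} if $H$ has consecutive vertices $a,b,c$ with $N(z)\cap\{a,b,c\}=\{b\}$;
\item a \emph{2-wheel} if $H$ has consecutive vertices $a,b,c$ with $N(z)\cap\{a,b,c\}=\{a,b\}$;
\item a \emph{3-wheel} if $H$ has consecutive vertices $a,b,c$ that are all adjacent to $z$.
\end{itemize}

Wang and Wu~\cite{WW26} studied the class $\calT$ of graphs without triangular wheels. They proved that $\chi_t^\ell=\chi_t=\ceil{\om/(t-1)}$ on $\calT$ for all $t\ge3$. It follows that $\calT$ is linear-Pollyanna, which answers the question in~\cite{CCDO} about wheel-free graphs.

We ask which triangular wheels have to be excluded for this conclusion. Call a wheel \emph{mixed} if it is a triangular 1-wheel, and call a 3-wheel \emph{partial} if it is not universal. Let $\calS$ be the class of graphs with no mixed wheel and no partial 3-wheel, and let $\calN$ be the class of graphs with no mixed wheel and no 3-wheel. Both classes are hereditary, and
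\[
   \calT\subseteq\calN\subseteq\calS.
\]
Every 1-wheel contains an induced claw $K_{1,3}$, and every 3-wheel contains an induced \emph{diamond} ($K_4$ minus an edge). Hence $\calN$ contains the line graph of every triangle-free graph. The class $\calS$ contains all 2-wheel-free graphs, because a triangular wheel that is not universal is a 2-wheel. In particular, it contains all complete multipartite graphs.

\begin{theorem}\label{thm:choice}
If $G\in\calN$ has at least one vertex and $t\ge3$, then
\[
   \ceil{\frac{\om(G)}{t-1}}\le\chi_t(G)\le\chi_t^\ell(G)\le2\ceil{\frac{\om(G)}{t-1}}-1.
\]
\end{theorem}

On the larger class $\calS$, the parameter $\chi_3^\ell$ is not bounded by any function of $\om$. The Pollyanna property holds nevertheless.

\begin{theorem}\label{thm:main}
Every $G\in\calS$ satisfies $\chi(G)\le\chi^{(2)}(G)\,\om(G)$. Consequently, $\calS$ is linear-Pollyanna, and it is $k$-strongly linear-Pollyanna for all $k\ge2$.
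\end{theorem}

For a nonempty set $I\subseteq\{1,2,3\}$, let $\calT_I$ consist of the graphs that have no triangular $i$-wheel with $i\in I$. Thus $\calT=\calT_{\{2,3\}}=\calT_{\{1,2,3\}}$ and $\calN=\calT_{\{1,3\}}$.

\begin{corollary}\label{cor:types}
The class $\calT_I$ is 2-strongly linear-Pollyanna for every nonempty $I$ other than $\{1\}$ and $\{3\}$.
\end{corollary}

This falls short of a full classification, since we decide neither of the two remaining cases. The class $\calT_{\{1\}}$ contains the $\chi$-bounded class of graphs whose holes all have length four. Proving it Pollyanna would therefore give a polynomial bound for those graphs, for which Scott and Seymour~\cite{SS20} asked whether $\chi\le\om^2$. The class $\calT_{\{3\}}$ contains all diamond-free graphs, for which the Pollyanna question is raised in~\cite{CCDO}; see also~\cite{NO26}.

Call a vertex $v$ \emph{triangle-bisimple} if $G[N(v)]$ is a disjoint union of complete graphs, at most two of which have an edge. Theorem~\ref{thm:two} provides two nonadjacent triangle-bisimple vertices in every noncomplete member of $\calN$. The closest earlier result is the structural theorem of~\cite{WW26}, which gives vertices in at most one maximal clique of order at least three in the smaller class $\calT$. A theorem of Chudnovsky, reported in~\cite{ACTV}, gives a vertex whose neighborhood is a disjoint union of cliques in any graph without a 3-wheel, but does not limit the number of cliques. For diamond-free perfect graphs, a vertex in at most two large cliques was used by Tucker~\cite{Tucker87}.

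From~\cite{WW26} we take the idea of examining the end of a maximal induced path, and the counting argument for list colorings. The proof there first disposes of diamonds by a clique cutset, following Diot, Radovanovi\'c, Trotignon and Vu\v{s}kovi\'c~\cite{DRTV}. We instead take a longest induced path and adjust its end using Dirac's theorem~\cite{Dirac61}. Universal wheels are then handled by a decomposition along clique cutsets and joins. Boncompagni, Penev and Vu\v{s}kovi\'c~\cite{BPV19} obtained related decompositions when thetas, pyramids and prisms are also excluded. Our use of a maximal anticonnected set goes back to Hayward, Ho\`ang and Maffray~\cite{HHM89}.

Section~\ref{sec:structure} contains the structural theorem for $\calN$, and Section~\ref{sec:lists} derives Theorem~\ref{thm:choice} from it. The decomposition is proved in Section~\ref{sec:universal} and applied in Section~\ref{sec:pollyanna}. Section~\ref{sec:examples} discusses algorithms and the limits of the results.

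\section{Triangle-bisimple vertices}\label{sec:structure}

\begin{theorem}\label{thm:two}
If $G\in\calN$ is not complete, then it has two nonadjacent triangle-bisimple vertices.
\end{theorem}

We begin with a way of producing 3-wheels.

\begin{lemma}\label{lem:close}
Let $z$ be a vertex of $G$, and let $Q$ be an induced path with at least three vertices, all in $N(z)$. Let $X$ be a connected set disjoint from $V(Q)\cup\{z\}$. If both ends of $Q$ have a neighbor in $X$ and no internal vertex of $Q$ does, then $G$ has a 3-wheel.
\end{lemma}

\begin{proof}
The ends of $Q$ are nonadjacent. Join them by a shortest path with interior in $X$. This path and $Q$ form a hole that avoids $z$, and $z$ is adjacent to three consecutive vertices of this hole.
\end{proof}

A vertex is \emph{simplicial} if its neighborhood is a clique. Dirac's theorem~\cite{Dirac61} says that a graph with no hole is complete or has two nonadjacent simplicial vertices. Such a graph therefore has a simplicial vertex outside any clique that is not its whole vertex set.

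\begin{lemma}\label{lem:adjust}
Let $G$ have no 3-wheel, and let $p_1p_2\cdots p_m$ be an induced path with $m\ge3$. There is a vertex $p$ such that $pp_2\cdots p_m$ is an induced path and $N(p)\cap N(p_2)$ is a clique.
\end{lemma}

\begin{proof}
Put $X=\{p_3,\ldots,p_m\}$. Let $U$ be the set of vertices in $N(p_2)\setminus X$ that have no neighbor in $X$. Then $p_1\in U$, and $pp_2\cdots p_m$ is an induced path for each $p\in U$. Let $D$ be the vertex set of the component of $G[U]$ containing $p_1$. Let $Z$ be the set of vertices in $N(p_2)\setminus D$ that have a neighbor in $D$.

The set $Z$ is disjoint from $U$, because $D$ is a component of $G[U]$. It is disjoint from $X$, because no edge joins $D$ to $X$. So every vertex of $Z$ has a neighbor in $X$.

Suppose that two vertices of $Z$ are nonadjacent, and let $Q$ be a shortest path between them with interior in $D$. Lemma~\ref{lem:close}, applied to $Q$, $X$ and $z=p_2$, yields a 3-wheel. Hence $Z$ is a clique.

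The graph $G[D\cup Z]$ has no hole, as such a hole would form a 3-wheel with $p_2$. By Dirac's theorem, it has a simplicial vertex $p\in D$. Since $N(p)\cap N(p_2)\subseteq D\cup Z$, this vertex is as required.
\end{proof}

\begin{lemma}\label{lem:end}
Let $G\in\calN$, and let $P=p_1p_2\cdots p_m$ be a longest induced path of $G$, with $m\ge3$. If $N(p_1)\cap N(p_2)$ is a clique, then $p_1$ is triangle-bisimple.
\end{lemma}

\begin{proof}
Split $N(p_1)$ into
\[
   A=N(p_1)\setminus N[p_2]
   \qquad\text{and}\qquad
   B=N(p_1)\cap N[p_2].
\]
By hypothesis $B$ is a clique. Put $X=\{p_3,\ldots,p_m\}$. Each $x\in A$ lies outside $P$ and has a neighbor in $X$, for otherwise $xp_1\cdots p_m$ would be a longer induced path. Let $a(x)$ be the least $i\ge3$ such that $x$ is adjacent to $p_i$. Then
\[
   H_x=x\,p_1\,p_2\cdots p_{a(x)}\,x
\]
is a hole.

No edge joins $A$ to $B$. Indeed, suppose that $w\in B$ is adjacent to $x\in A$. Then $w\ne p_2$, so $w$ lies outside $H_x$. It is adjacent to the consecutive vertices $x,p_1,p_2$, and so $(H_x,w)$ is a 3-wheel.

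Every component of $G[A]$ is complete. Otherwise some $x\in A$ has nonadjacent neighbors $y,y'\in A$. Then Lemma~\ref{lem:close}, applied to $Q=yp_1y'$, $X$ and $z=x$, gives a 3-wheel.

It remains to show that at most one component of $G[A]$ has an edge. Let $xy$ be an edge of $G[A]$, labeled so that $a(x)\le a(y)$. We claim that
\begin{equation}\label{eq:double}
   a(x)<a(y)
   \quad\text{and}\quad
   x\text{ is adjacent to }p_{a(x)+1}.
\end{equation}
The vertex $x$ is adjacent to the three vertices $p_1,y,p_{a(x)}$ of $H_y$, so $(H_y,x)$ is a triangular wheel. If $a(x)=a(y)$, these three vertices are consecutive on $H_y$, which is impossible. Thus $a(x)<a(y)$, and the neighbors of $p_{a(x)}$ on $H_y$ are $p_{a(x)-1}$ and $p_{a(x)+1}$. The former is not adjacent to $x$, by the definitions of $A$ and $a(x)$. Since the wheel is not mixed, the latter is adjacent to $x$. This proves~\eqref{eq:double}.

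Now suppose that $xy$ and $x'y'$ are edges in different components of $G[A]$, with $a(x)<a(y)$ and $a(x')<a(y')$. By symmetry, assume that $a(y)\le a(y')$. By~\eqref{eq:double}, the vertex $x$ is adjacent to both ends of the edge $p_{a(x)}p_{a(x)+1}$, and this edge lies on $H_{y'}$. Moreover, $x$ is adjacent to $p_1$ but to neither $p_2$ nor $y'$, the two neighbors of $p_1$ on $H_{y'}$. Thus $(H_{y'},x)$ is a mixed wheel, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If $G$ has no induced path on three vertices, then all its components are complete. There are at least two components, and any two vertices from different ones will do.

Otherwise, take a longest induced path $p_1\cdots p_m$, so that $m\ge3$. By Lemma~\ref{lem:adjust}, we may replace $p_1$ so that $N(p_1)\cap N(p_2)$ is a clique. The new path is still a longest induced path, so $p_1$ is triangle-bisimple by Lemma~\ref{lem:end}. Now apply the two lemmas to the reversed path. This leaves $p_1,\ldots,p_{m-1}$ unchanged and replaces $p_m$ by a triangle-bisimple vertex. The two ends of the resulting induced path are nonadjacent.
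\end{proof}

\begin{corollary}\label{cor:outside}
If $G\in\calN$ and $K$ is a clique with $K\ne V(G)$, then some vertex outside $K$ is triangle-bisimple.
\end{corollary}

\begin{proof}
In a complete graph every vertex is triangle-bisimple. In any other graph, at most one of the two vertices given by Theorem~\ref{thm:two} lies in $K$.
\end{proof}

\section{List colorings}\label{sec:lists}

We use the framework of~\cite{WW26}. Each color $c$ has an integer \emph{capacity} $s(c)\ge2$, and a coloring is \emph{legal} if, for every $c$, no clique of order $s(c)+1$ has all its vertices colored $c$. Let $\om_G(v)$ denote the largest order of a clique of $G$ containing $v$.

\begin{theorem}\label{thm:extension}
Let $G\in\calN$, and let $K$ be a clique with a legal coloring. Give each $v\in V(G)\setminus K$ a finite list $L(v)$ such that
\begin{equation}\label{eq:capacity}
   \sum_{c\in L(v)}s(c)\ge2\om_G(v)-1.
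\end{equation}
Then the coloring of $K$ extends to a legal coloring of $G$ that gives each $v\notin K$ a color from $L(v)$.
\end{theorem}

\begin{proof}
We use induction on $|V(G)\setminus K|$, the case $K=V(G)$ being trivial. By Corollary~\ref{cor:outside}, choose a triangle-bisimple vertex $v\notin K$. Condition~\eqref{eq:capacity} remains true in $G-v$, so we may extend the coloring to $G-v$.

Suppose that no color in $L(v)$ can legally be given to $v$. Then, for each $c\in L(v)$, the set $N(v)$ contains a clique $S_c$ of order $s(c)$ whose vertices all have color $c$. These cliques are pairwise disjoint. Each has at least two vertices, so it lies in a component of $G[N(v)]$ that has an edge. There are at most two such components, and each has at most $\om_G(v)-1$ vertices. Hence
\[
   \sum_{c\in L(v)}s(c)\le2\om_G(v)-2,
\]
contrary to~\eqref{eq:capacity}.
\end{proof}

When all capacities are equal, we gain a little by counting in the two components separately.

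\begin{proof}[Proof of Theorem~\ref{thm:choice}]
Put $q=\ceil{\om(G)/(t-1)}$. A $K_t$-free coloring uses at least $q$ colors on a maximum clique, and identical lists show that $\chi_t\le\chi_t^\ell$.

For the upper bound, give every vertex a list of size $2q-1$. We color each nonempty induced subgraph $G'$ of $G$ by induction on its order. Choose a triangle-bisimple vertex $v$ of $G'$ and color $G'-v$. A color is unavailable at $v$ only if it appears on all vertices of a clique of order $t-1\ge2$ in $N_{G'}(v)$. At most two components of this neighborhood have an edge, and each contains at most
\[
   \floor{\frac{\om(G)-1}{t-1}}=q-1
\]
disjoint cliques of order $t-1$. So at most $2q-2$ colors are unavailable, and $v$ can be colored.
\end{proof}

\section{Universal wheels}\label{sec:universal}

Theorem~\ref{thm:two} fails in $\calS$, as the graph $K_{2,2,2}$ shows. The following theorem reduces $\calS$ to $\calN$. It makes no assumption about mixed wheels.

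\begin{theorem}\label{thm:decomposition}
Let $G$ have no partial 3-wheel. Then $G$ has no 3-wheel, or $G$ has a clique cutset, or $G$ is a join.
\end{theorem}

Call a set $M\subseteq V(G)$ \emph{solid} if $M$ is not a clique and $M\setminus Q$ is connected for every clique $Q$, including the empty one. The vertex set of a hole is solid.

\begin{lemma}\label{lem:solid}
Let $M$ be solid.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em,itemsep=0pt]
\item For every $m\in M$, the set $N_M(m)$ is not a clique.
\item If $P$ is an induced path with two nonadjacent ends in $M$ and with interior outside $M$, then $M\cup V(P)$ is solid.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N_M(m)$ were a clique, then $M\setminus N_M(m)$ would be connected and hence equal to $\{m\}$. Then $M$ would be a clique. This proves (i).

For (ii), let $Q$ be a clique. The set $M\setminus Q$ is nonempty and connected. Since $P$ is induced, $Q$ meets $P$ in at most one vertex or in two consecutive vertices. So every component of $P-Q$ contains an end of $P$, and that end belongs to $M\setminus Q$. Hence $(M\cup V(P))\setminus Q$ is connected.
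\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
Assume that $G$ has a 3-wheel and no clique cutset. Consider pairs $(T,M)$ of disjoint sets such that $T$ is nonempty and anticonnected, $M$ is solid, and $T$ is complete to $M$. The 3-wheel is universal, so its center and its rim form such a pair. Choose a pair with $|T\cup M|$ maximum. If $T\cup M=V(G)$, then $G$ is a join. Suppose therefore that $D$ is the vertex set of a component of $G-(T\cup M)$. We show in three steps that the neighbors of $D$ form a clique.

\medskip
\noindent\emph{Step 1: $N_M(d)$ is a clique for every $d\in D$.}

Suppose that $d$ has two nonadjacent neighbors in $M$. Then $M\cup\{d\}$ is solid by Lemma~\ref{lem:solid}(ii). By maximality, $d$ has a nonneighbor $z\in T$. Now $T\cup\{d\}$ is anticonnected, so by maximality $d$ also has a nonneighbor in $M$.

Let $F$ be the vertex set of a component of $G[M\setminus N(d)]$. Then $N_M(F)\subseteq N(d)$. If $N_M(F)$ were a clique, then $M\setminus N_M(F)$ would be connected and hence equal to $F$. This would give $N_M(d)=N_M(F)$, although $N_M(d)$ is not a clique.

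Thus $N_M(F)$ contains two nonadjacent vertices. A shortest path between them with interior in $F$ forms a hole with $d$. The vertex $z$ is adjacent to every vertex of this hole except $d$. This is a partial 3-wheel, a contradiction.

\medskip
\noindent\emph{Step 2: $N_M(D)$ is a clique.}

Suppose not. Among all paths $P=up_1\cdots p_kv$ with nonadjacent ends $u,v\in M$ and with interior in $D$, choose one with $k$ minimum. It is induced, and $k\ge2$ by Step~1. The set $M\cup V(P)$ is solid by Lemma~\ref{lem:solid}(ii). By maximality, some $z\in T$ has a nonneighbor among $p_1,\ldots,p_k$.

Put $N_i=N_M(p_i)$, which is a clique by Step~1, and let
\[
   W=(N_1\cap N_k)\cup\bigcup_{1<i<k}N_i.
\]
We claim that each $w\in W$ is adjacent to every other vertex of $N_1\cup\cdots\cup N_k$. Let $w'\in N_j$ be distinct from $w$. If $w\in N_i$ with $1<i<k$, then the subpath of $P$ between $p_i$ and $p_j$ has fewer than $k$ vertices, so $w$ and $w'$ are adjacent by the minimality of $k$. If $w\in N_1\cap N_k$ and $1<j<k$, the same argument applies with $w$ and $w'$ exchanged. If $w\in N_1\cap N_k$ and $j\in\{1,k\}$, then both vertices lie in the clique $N_j$. This proves the claim. In particular, $W$ is a clique, and $u,v\notin W$.

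The sets $N_1\setminus W$ and $N_k\setminus W$ are therefore nonempty, and they are disjoint. Since $M$ is solid, $G[M\setminus W]$ contains a path from the first set to the second. Let $R=r_1\cdots r_h$ be a shortest one. Then $h\ge2$, and the only edges between $R$ and $\{p_1,\ldots,p_k\}$ are $r_1p_1$ and $r_hp_k$. Hence
\[
   H=p_1\cdots p_k\,r_h\cdots r_1\,p_1
\]
is a hole. The vertex $z$ is adjacent to all of $R$ but not to all of $H$. As there is no partial 3-wheel, $z$ has no three consecutive neighbors on $H$. Therefore $h=2$, and $z$ is adjacent to neither $p_1$ nor $p_k$.

Since $r_1r_2$ is an edge and $uv$ is not, we have $r_1\ne u$ or $r_2\ne v$. By symmetry, assume that $r_1\ne u$. Put $p_{k+1}=v$, and let $j\ge1$ be least such that $z$ is adjacent to $p_j$. Then $j\ge2$, and
\[
   H'=z\,u\,p_1\cdots p_j\,z
\]
is a hole. The vertex $r_1$ is not on $H'$, because $r_1\ne u$, and $r_1\notin N_k$ while $v\in N_k$. It is adjacent to $z$ and to $p_1$. It is also adjacent to $u$, since both lie in the clique $N_1$. It is not adjacent to $p_2$. So $(H',r_1)$ is a partial 3-wheel, a contradiction.

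\medskip
\noindent\emph{Step 3: $N_T(D)$ is a clique.}

Since $M$ is not a clique, Step~2 gives a vertex $m\in M\setminus N_M(D)$. By Lemma~\ref{lem:solid}(i) and Step~2, this vertex has a neighbor $m'\in M\setminus N_M(D)$. Suppose that $z,z'\in N_T(D)$ are distinct and nonadjacent. A shortest path between them with interior in $D$ forms a hole with $m$. The neighbors of $m'$ on this hole are exactly $z,m,z'$. This is again a partial 3-wheel.

\medskip
By Steps~2 and~3, and because $T$ is complete to $M$, the set $N_T(D)\cup N_M(D)$ is a clique. It separates $D$ from $m$, contrary to the assumption that $G$ has no clique cutset.
\end{proof}

\section{Pollyanna classes}\label{sec:pollyanna}

Coloring each class of a $K_3$-free coloring with its own set of colors gives
\begin{equation}\label{eq:product}
   \chi(G)\le\chi^{(2)}(G)\,\chi_3(G).
\end{equation}
This link between $K_t$-free colorings and the Pollyanna property comes from~\cite{CCDO} and is also used in~\cite{WW26}.

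\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the inequality by induction on $|V(G)|$, and may assume that $G$ has a vertex. Put $c=\chi^{(2)}(G)$. Every induced subgraph $G'$ of $G$ belongs to $\calS$ and satisfies $\chi^{(2)}(G')\le c$. We consider the three outcomes of Theorem~\ref{thm:decomposition}.

If $G$ has no 3-wheel, then $G\in\calN$. Theorem~\ref{thm:choice} gives $\chi_3(G)\le2\ceil{\om(G)/2}-1\le\om(G)$, and~\eqref{eq:product} gives the required bound.

If $G$ has a clique cutset $Q$, then $G$ is the union of two proper induced subgraphs whose common vertices form $Q$. By induction, each has a proper coloring with $c\,\om(G)$ colors. After permuting the colors in one of them, the two colorings agree on $Q$ and combine to a proper coloring of $G$.

If $G$ is the join of $G_1$ and $G_2$, then by induction
\[
   \chi(G)=\chi(G_1)+\chi(G_2)\le c\,\om(G_1)+c\,\om(G_2)=c\,\om(G).
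\]
This proves the inequality.

Now let $\mathcal F$ be a $\chi$-bounded class, or a hereditary class on which $\chi^{(k)}$ is bounded for some $k\ge2$. In either case, $\chi^{(2)}$ is at most some constant $b$ on $\mathcal F$. Every induced subgraph $H$ of a member of $\calS\cap\mathcal F$ then satisfies $\chi(H)\le b\,\om(H)$. This gives both Pollyanna assertions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:types}]
If $2\in I$, then the members of $\calT_I$ have no 2-wheel, so they belong to $\calS$. The only other case is $I=\{1,3\}$, and then $\calT_I=\calN\subseteq\calS$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Algorithms and examples}\label{sec:examples}

Although the proof of Theorem~\ref{thm:two} uses a longest induced path, there is no need to compute one. In an $n$-vertex graph, one can test whether a vertex is triangle-bisimple in $O(n^2)$ time by inspecting the components of its neighborhood. Repeatedly finding and deleting such a vertex outside a prescribed clique therefore takes $O(n^4)$ time on $\calN$. Coloring greedily in the opposite order produces the colorings of Section~\ref{sec:lists} in polynomial time.

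We end with four examples that mark the limits of the results.
\begin{itemize}[leftmargin=2em]
\item \emph{Two cliques are needed in Theorem~\ref{thm:two}.} For $n\ge3$, the line graph of $K_{n,n}$ belongs to $\calN$, and each of its vertices lies in exactly two maximal cliques, both of order $n$.

\item \emph{The exact formula of Wang and Wu does not extend to $\calN$.} Obtain $F$ from $C_5$ by replacing each vertex with three pairwise nonadjacent copies. Then $F$ is triangle-free and 6-regular, and it has 15 vertices. Its line graph $G$ belongs to $\calN$ and has clique number six. In a $K_4$-free coloring of $G$ with two colors, each color would appear on exactly three edges at every vertex of $F$. This would give a cubic graph on 15 vertices, which is impossible. Hence $\chi_4(G)=\chi_4^\ell(G)=3$, the upper bound in Theorem~\ref{thm:choice}.

\item \emph{There is no list version for $\calS$.} Let $q\ge1$ and $n=\binom{3q}{q}$. In each part of $K_{n,n,n}$, use every $q$-element subset of a fixed set of $3q$ colors as a list. In any coloring from these lists, each part misses at most $q-1$ colors. Some color then appears in all three parts and gives a monochromatic triangle. Thus $\chi_3^\ell$ is unbounded on the members of $\calS$ with clique number three.

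\item \emph{Theorem~\ref{thm:two} needs some exclusion of mixed wheels.} The Cartesian product of three triangles is diamond-free, so it has no 3-wheel. The neighborhood of each of its vertices consists of three disjoint edges.
\end{itemize}

\end{document}
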